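\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\newcommand{\cH}{\mathcal H}
\newcommand{\bC}{\mathbb C}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{A sharp criterion for starting the Calabi flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the K\"ahler potentials from which the Calabi flow starts with curvature bounded by a small multiple of $t^{-1/2}$. The criterion is scale invariant and involves only the logarithm of the volume form, which must vary little between consecutive scales. In particular the flow starts from, and immediately smooths, every potential whose Monge--Amp\`ere density is positive and continuous, with no assumption on $\partial\bar\partial u$. At a finite time singularity, the volume forms stay a definite distance from every continuous one, and the Ricci curvature blows up at least at the scale invariant rate. The main ingredient is a flatness theorem with purely dimensional constants.
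\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Calabi \cite{Ca} proposed to find canonical metrics on a closed K\"ahler manifold $(M,\omega)$ of complex dimension $n$ by means of the fourth order flow
\begin{equation}\label{CF}
\frac{\partial\varphi}{\partial t}=R_\varphi-\underline R .
\end{equation}
Here $R_\varphi$ is the scalar curvature of $\omega_\varphi=\omega+\ddb\varphi$ and $\underline R$ is its average. A recent preprint \cite{OA} constructs a solution on $\mathbb{CP}^{10}$ that becomes singular in finite time. It is therefore important to know what must be controlled for the flow to start, or to continue. Chen made the following conjecture.

\begin{conj}[Chen \cite{Ch}]\label{conj}
Every $C^{1,1}$ K\"ahler potential is the initial value of a short time solution of \eqref{CF} which is smooth for $t>0$.
\end{conj}

Chen--He \cite{CH} started the flow from $C^{3,\alpha}$ potentials, and He \cite{He} treated $C^{2,\alpha}$ data. He--Zeng \cite{HZ} asked for the optimal regularity of the initial data. They started the flow when $(1-\delta)\omega<\omega_u<(1+\delta)\omega$ for a dimensional constant $\delta$, and hence from every continuous K\"ahler metric. By the recent Schauder estimate of Li--Wang--Zheng \cite{LWZ}, this covers potentials with positive H\"older continuous volume density. In all these results the initial metric is uniformly close to a smooth one.

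We show that only the volume form matters, and we find the precise condition on it. Let $\cH$ be the space of smooth K\"ahler potentials. Its uniform closure $\overline\cH$ consists of the continuous $\omega$-plurisubharmonic functions \cite{BK}. Fix a smooth volume form $\Omega$. For $u\in C^\infty(M)$ and $s>0$, the theorem of Aubin and Yau \cite{Au,Ya} gives a unique $u_s\in\cH$ with
\begin{equation}\label{res}
\omega_{u_s}^n=e^{(u_s-u)/s}\,\Omega .
\end{equation}
The maximum principle gives $\|u_s-v_s\|\le\|u-v\|$ in the supremum norm, so $u\mapsto u_s$ extends to $C^0(M)$. We put
\[
F_s[u]=\frac{u_s-u}{s},\qquad Z_\Omega(u;s_0)=\sup_{0<s\le s_0}\big\|F_s[u]-F_{s/2}[u]\big\|,
\]
and $Z_\Omega(u)=\lim_{s_0\to0}Z_\Omega(u;s_0)$. One should think of $F_s[u]$ as $\log(\omega_u^n/\Omega)$ averaged at the length scale $\sqrt s$. Our main theorem is the following.

\begin{thm}\label{main}
Let $(M,\omega)$ be a closed K\"ahler manifold and $u\in\overline\cH$.
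\begin{enumerate}
\item[i)] For every $\epsilon>0$ there is $\delta=\delta(n,\epsilon)>0$ with the following property. If $Z_\Omega(u;s_0)\le\delta$ for some $\Omega$ and $s_0$, then \eqref{CF} has a solution $\varphi\in C^\infty(M\times(0,T])$ with
\begin{equation}\label{est}
\|\varphi(t)-u\|\le\epsilon\,t^{1/2},\qquad |\Rm(\omega_{\varphi(t)})|\le\epsilon\,t^{-1/2}.
\end{equation}
It is the only smooth solution that tends uniformly to $u$ as $t\to0^+$. The time $T$ depends only on $\omega,\Omega,s_0,\epsilon$ and an upper bound for $\osc u$.
\item[ii)] Conversely, there are dimensional constants $\epsilon_n,C_n>0$ with the following property. If a smooth solution tends uniformly to $u$ and satisfies $|\Ric|\le\epsilon t^{-1/2}$ for small $t$, where $\epsilon\le\epsilon_n$, then $Z_\Omega(u)\le C_n\epsilon$ for every $\Omega$.
\end{enumerate}
In particular, $u$ is the initial value of a Calabi flow with $|\Rm|=o(t^{-1/2})$ if and only if $Z_\Omega(u)=0$.
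\end{thm}

\begin{rmk}
At a flat metric, $F_s[u]$ linearizes to $(1-s\Delta)^{-1}\Delta u$. So $Z_\Omega$ is a nonlinear seminorm of Zygmund type for the logarithm of the volume form.
\end{rmk}

The hypothesis is easy to check when the density is bounded.

\begin{thm}\label{volume}
There is a dimensional constant $\delta_n>0$ with the following property. Let $u$ be a bounded $\omega$-plurisubharmonic function with
\[
\omega_u^n=e^F\omega^n,\qquad \|F-f\|_{L^\infty}\le\delta_n\quad\text{for some }f\in C^0(M).
\]
Then $u$ is the initial value of a unique Calabi flow $\varphi\in C^\infty(M\times(0,T])$, and $T$ depends only on $\omega$ and $f$. If $F$ is continuous, then as $t\to0^+$ we have $t^{1/2}\|\Rm\|\to0$ and $\log(\omega_{\varphi(t)}^n/\omega^n)\to F$ uniformly.
\end{thm}

\begin{rmk}
Theorem \ref{volume} contains the existence statements of \cite{HZ}, and its existence time is uniform in $u$. It proves Conjecture \ref{conj}, in every dimension, for potentials with positive continuous density. Such metrics can be far from every smooth metric, and they can be unbounded. Theorem \ref{main} also allows densities that vanish or blow up; see Example \ref{example}. We do not decide Conjecture \ref{conj} for arbitrary $C^{1,1}$ potentials, and we do not describe the initial values of solutions for which $t^{1/2}|\Ric|$ is large.
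\end{rmk}

For the pseudo-Calabi flow, Cheng--Tian \cite{CT} bounded the life span from below for smooth initial data whose volume form is close to that of a constant scalar curvature metric. The Calabi flow has no maximum principle. The perturbation methods of \cite{HZ,KL} do not apply to our data either, since there is no smooth metric to perturb from.

We show instead that $u$ is almost flat at every small scale, in linear coordinates that change with the point and the scale (Theorem \ref{flat}). The difficulty is that $\delta$ must be dimensional, while the distortion at the first scale is arbitrary and the geometry there may be collapsed. The metrics defined by \eqref{res} have Ricci curvature bounded below at scale $\sqrt s$. We use a difference of their potentials as a barrier in the Schwarz lemma, which reduces the loss between two scales to a factor close to $1$. We then bound the inverse metric locally by a constant Hermitian form. A Harnack inequality lowers the determinant of this form by a definite amount at each scale, until the metric is almost flat. Finally, a blow-up argument shows that the Calabi flow follows the resulting family of metrics.

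Several of these tools come from earlier work. Equation \eqref{res} is a form of the continuity equation of La Nave--Tian \cite{LT}. The use of the Harnack inequality is modelled on the Evans--Krylov argument. Distances of K\"ahler metrics with close volume forms were compared through the segment inequality by Guo--Song--Sturm \cite{GSS}. Flatness at all scales in varying coordinates appears in Caffarelli's theory \cite{Caf} and in the work of Cheng--Xu \cite{CX}, who assume that the solution is close to a quadratic at the first scale.

As an application we study singular times. It is known that a solution extends as long as its Ricci curvature \cite{CH}, its scalar curvature \cite{CC}, or $\|R\|_{L^p}$ for some $p>n$ \cite{LZZ} stays bounded. The following criteria are scale invariant.

\begin{thm}\label{sing}
There are dimensional constants $\delta_n,c_n>0$ with the following property. Let $\varphi$ be a smooth Calabi flow with maximal existence time $T<\infty$. Then for every $f\in C^0(M)$,
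\[
\big\|\log(\omega_{\varphi(t)}^n/\omega^n)-f\big\|>\delta_n\quad\text{for all $t$ close to }T.
\]
Moreover $\limsup_{t\to T}(T-t)^{1/2}\|\Ric(\omega_{\varphi(t)})\|\ge c_n$.
\end{thm}

Section \ref{s2} fixes notation and collects standard estimates. Section \ref{s3} proves the flatness theorem, and Section \ref{s4} constructs the flow. Section \ref{s5} treats uniqueness, the converse and the applications.

\section{Preliminaries}\label{s2}

\subsection{Notations}
The letters $C,c$ denote positive dimensional constants, and $\|\cdot\|$ is the supremum norm. We write $\Delta_{\omega'}=\tr_{\omega'}\ddb$. Lengths are normalized so that $\omega_E=\ddb|z|^2$ gives the Euclidean distance on $\bC^n$. By $|\Ric|$ we mean the operator norm.

For positive Hermitian forms, $\alpha\sim_\eta\beta$ means $e^{-\eta}\beta\le\alpha\le e^\eta\beta$. Comparing eigenvalues, we have
\begin{equation}\label{pinch}
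\alpha\le e^\eta\beta\ \text{ and }\ \det\alpha\ge e^{-\eta}\det\beta\quad\Longrightarrow\quad\alpha\sim_{n\eta}\beta .
\end{equation}
Let $\lambda$ be the largest eigenvalue of $\omega''$ with respect to $\omega'$. Since $x-1-\log x\ge\frac12(\log^+x)^2$ for $x>0$,
\begin{equation}\label{amgm}
(\log^+\lambda)^2\le2\Big(\tr_{\omega'}\omega''-n-\log\frac{\omega''^n}{\omega'^n}\Big).
\end{equation}

\subsection{Lower bounds on Ricci curvature}
Let $B_0\ge0$ be an upper bound for the bisectional curvature of $\omega$. If $\Ric(\omega')\ge-a\omega'-K\omega$ with $a,K\ge0$, the Chern--Lu inequality \cite{Lu} reads
\begin{equation}\label{CL}
\Delta_{\omega'}\log\tr_{\omega'}\omega\ge-a-(K+2B_0)\tr_{\omega'}\omega .
\end{equation}
If $\Ric(\omega')\ge-a\omega'$ and $\ell$ is a local nowhere vanishing holomorphic $1$-form, Bochner's formula gives
\begin{equation}\label{boch}
\Delta_{\omega'}\log|\ell|^2_{\omega'}\ge-a .
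\end{equation}
The next facts require no lower bound on volume.

\begin{lem}\label{heat}
Let $(M,\omega')$ be a closed K\"ahler manifold with $\Ric(\omega')\ge-2r^{-2}\omega'$. Let $P_\sigma=e^{\sigma\Delta_{\omega'}}$ with $r^2\le\sigma\le2r^2$, and let $B=B(x,r)$, $2B=B(x,2r)$.
\begin{enumerate}
\item[i)] For Lipschitz $v$ we have $|\nabla P_\sigma v|\le Cr^{-1}\|v\|$ and
\[
|\nabla P_\sigma v|^2\le CP_\sigma|\nabla v|^2,\qquad P_\sigma(v^2)-(P_\sigma v)^2\le Cr^2P_\sigma|\nabla v|^2 .
\]
\item[ii)] For $v\ge0$ and $y\in B$ we have $P_\sigma v(y)\ge c\fint_Bv$ and $P_\sigma v(y)\ge c\fint_{2B}v$.
\item[iii)] For continuous $v\ge0$, let $I_v(y,z)$ be the infimum of the integrals of $v$ along minimal geodesics from $y$ to $z$. Then $\fint_B\fint_BI_v\le Cr\fint_{2B}v$.
\end{enumerate}
\end{lem}

Part i) consists of the Bakry--\'Emery inequalities \cite[Chapters 3 and 4]{BGL}. Part ii) follows from the Li--Yau lower bound for the heat kernel \cite{LY,SC} and volume doubling. Part iii) is the segment inequality of Cheeger--Colding \cite{ChCo}.

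\subsection{An interior estimate}

\begin{lem}\label{interior}
Let $V$ be smooth on $\{|z|<1\}\times[0,1]$, with $\Lambda^{-1}\omega_E\le\ddb V\le\Lambda\omega_E$. Suppose that $\partial_tV=R-a$, where $R$ is the scalar curvature of $\ddb V$ and $a$ is a constant, and that $|V|+|\Ric|+|a|\le\Lambda$. Then each derivative of $V$ is bounded on $\{|z|<\frac12\}\times[\frac12,1]$ in terms of $n$, $\Lambda$ and its order.
\end{lem}

\begin{proof}
We shrink the domain at each step. At a fixed time $\log\det(V_{i\bar j})$ and its Laplacian are bounded, so it is bounded in $C^{1,\alpha}$. Y.~Wang \cite[Theorem 1.1]{W} bounds a plurisubharmonic function in $C^{2,\beta}$, $\beta<\alpha$, in terms of its supremum norm, its Laplacian, and the $C^\alpha$ norm and a positive lower bound of its Monge--Amp\`ere density. This bounds $V(t)$ in $C^{2,\beta}$. Differentiating $\log\det(V_{i\bar j})$ once and using Schauder's estimate, we bound $V(t)$ in $C^{3,\beta}$.

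Since $\partial_tV$ is bounded, interpolation shows that $D^2V$ and $D^3V$ are also uniformly H\"older continuous in time. With $g_{i\bar j}=V_{i\bar j}$, the equation is
\begin{equation}\label{local}
\partial_tV+g^{i\bar j}g^{k\bar l}V_{i\bar jk\bar l}=g^{i\bar j}g^{k\bar p}g^{q\bar l}V_{q\bar pi}V_{k\bar l\bar j}-a .
\end{equation}
Its coefficients and right side are H\"older continuous. The interior parabolic Schauder estimate \cite{So}, applied to \eqref{local} and to its derivatives, gives the result.
\end{proof}

\section{The regularized equation on closed manifolds}\label{s3}

\begin{defn}\label{defflat}
We call $u\in\overline\cH$ \emph{$\eta$-flat below scale $\rho_0$} if there are $\psi_\rho\in\cH$, $0<\rho\le\rho_0$, whose metrics $\hat\omega_\rho=\omega_{\psi_\rho}$ satisfy:
\begin{enumerate}
\item[(F1)] $\|\psi_\rho-u\|\le\eta\rho^2$;
\item[(F2)] $\hat\omega_{\rho'}\sim_\eta\hat\omega_\rho$ whenever $\rho/2\le\rho'\le\rho$;
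\item[(F3)] for each $x\in M$ there is a holomorphic embedding $\iota:\{|w|<\rho/\eta\}\to M$ with $\iota(0)=x$ and $\iota^*\hat\omega_\rho\sim_\eta\omega_E$.
\end{enumerate}
No continuity in $\rho$ is required.
\end{defn}

\begin{thm}\label{flat}
For every $\eta>0$ there is $\delta=\delta(n,\eta)>0$ such that every $u\in\overline\cH$ with $Z_\Omega(u;s_0)\le\delta$ is $\eta$-flat below some scale $\rho_0$. This scale depends only on $\omega,\Omega,s_0,\eta$ and an upper bound for $\osc u$.
\end{thm}

The proof occupies this section. We write $C_*$ for constants depending on the quantities just listed. The phrase ``$k$ large'' refers to a threshold with the same dependence.

Normalize $\sup u=0$. Choose $K\ge0$ with $-K\omega\le\Ric(\Omega)\le K\omega$, where $\Ric(\Omega)=-\ddb\log\Omega$. Put $N=K+2B_0+1$, and decrease $s_0$ so that $Ns_0\le1$.

\subsection{A sequence of smooth metrics}
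Let $s_k=2^{-k}s_0$, and choose $u^{(k)}\in\cH$ with $\|u^{(k)}-u\|\le\delta s_k$. Define
\[
\phi_k=(u^{(k)})_{s_k},\qquad\omega_k=\omega_{\phi_k},\qquad F_k=F_{s_k}[u^{(k)}]=\log(\omega_k^n/\Omega).
\]
The symbols $\Delta_k,\tr_k,d_k,B_k,\Lip_k$ refer to $\omega_k$. Differentiating \eqref{res} gives
\begin{equation}\label{ric}
\Ric(\omega_k)=\Ric(\Omega)+(\omega_{u^{(k)}}-\omega_k)/s_k\ge-\omega_k/s_k-K\omega .
\end{equation}
Since $\|F_k-F_{s_k}[u]\|\le2\delta$, we have
\begin{equation}\label{step}
\|F_{k+1}-F_k\|\le5\delta,\qquad\|\phi_k-u-s_kF_k\|\le\delta s_k .
\end{equation}
The maximum principle gives $\|\phi_0\|\le C_*$. Hence $\|F_k\|\le C_*+5k\delta$.

Put $G_k=(\phi_{k-1}-\phi_k)/s_k$ for $k\ge1$. By the arithmetic-geometric mean inequality, $\tr_k\omega_{k\pm1}\ge n-5\delta$. Together with \eqref{step} this gives
\begin{equation}\label{G}
\begin{aligned}
\|G_k-F_k\|&\le13\delta,&\Delta_kG_k&\ge-5\delta/s_k,\\
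\|G_{k+1}-F_k\|&\le8\delta,&\Delta_kG_{k+1}&\le10\delta/s_k .
\end{aligned}
\end{equation}
For $1\le m\le k$ let $j=k-m$ and $\gamma=15m2^m\delta$. Consider
\[
\chi=\phi_j-\phi_k-(s_j-s_k)G_{k+1}.
\]
By \eqref{step}, $\chi$ differs from $s_j(F_j-F_k)+(s_j-s_k)(F_k-G_{k+1})$ by at most $2\delta s_j$. Therefore
\begin{equation}\label{barrier}
\|F_j-F_k\|\le\gamma,\qquad\|\chi\|\le\gamma s_k,\qquad\Delta_k\chi\ge\tr_k\omega_j-n-\gamma .
\end{equation}

\subsection{A Schwarz lemma between two scales}
For $\psi\in\cH$ put $q(\psi)=\max_M(\log\tr_{\omega_\psi}\omega-N\psi)$.

\begin{lem}\label{schwarz}
Let $0<s\le1/N$, and let $\psi\in\cH$ satisfy $\Ric(\omega_\psi)\ge-\omega_\psi/s-K\omega$. Then $q(\psi)\le\log\frac{n+1}s+N\|\psi\|$. Suppose further that $\psi'\in\cH$, $\chi\in C^\infty(M)$ and $0<\gamma\le1$ satisfy
\[
\omega_{\psi'}^n\ge e^{-\gamma}\omega_\psi^n,\qquad\|\chi\|\le\gamma s,\qquad\Delta_{\omega_\psi}\chi\ge\tr_{\omega_\psi}\omega_{\psi'}-n-\gamma .
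\]
Then $q(\psi)\le q(\psi')+C\gamma^{1/4}+N\|\psi-\psi'\|$.
\end{lem}

\begin{proof}
Let $Q=\log\tr_{\omega_\psi}\omega-N\psi$. By \eqref{CL},
\[
\Delta_{\omega_\psi}Q\ge\tr_{\omega_\psi}\omega-(n+1)/s .
\]
Evaluating this at a maximum of $Q$ gives the first claim.

Now let $x$ be a maximum point of $Q+\gamma^{-1/2}s^{-1}\chi$. At $x$ we have $\tr_{\omega_\psi}\omega_{\psi'}-n\le\gamma+(n+1)\gamma^{1/2}$. By \eqref{amgm}, $\omega_{\psi'}\le e^{C\gamma^{1/4}}\omega_\psi$ at $x$. Hence $Q(x)\le q(\psi')+C\gamma^{1/4}+N\|\psi-\psi'\|$. Finally $q(\psi)\le Q(x)+2\gamma^{1/2}$.
\end{proof}

We apply the lemma to $\phi_k$ and $\phi_{k-1}$, using \eqref{ric} and \eqref{barrier} with $m=1$. Since $\sum_k\|\phi_k-\phi_{k-1}\|=\sum_k s_k\|G_k\|\le C_*$, we get
\[
\log\tr_k\omega\le C_*+Ck\delta^{1/4}.
\]
The bound on $F_k$ then gives an estimate of the same form for $\log\tr_\omega\omega_k$.

Cover $M$ by the unit balls of finitely many holomorphic charts $U=\{|z|<4\}$, each extending past its closure. In such a chart let $h_k(y)$ be the Hermitian form $\ell\mapsto|\ell|^2_{\omega_k(y)}$ on constant covectors. Thus $h_k$ is the inverse of the metric. If $\delta$ is below a dimensional constant, then for $k$ large
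\begin{equation}\label{poly}
s_k^{1/9}I\le h_k\le s_k^{-1/9}I\ \text{ on }U,\qquad\Ric(\omega_k)\ge-2\omega_k/s_k\ \text{ on }M .
\end{equation}

\subsection{Comparison of two scales in the mean}
Fix a large integer $m$ and put $\theta=2^{-m/2}$. Choose $\delta$ so that $\gamma=15m2^m\delta\le\theta^6$. Below, $C$ and $c$ are independent of $m$, and $\theta$ is assumed smaller than a dimensional constant. We always write $j=k-m$. Set
\[
r_k=(\theta s_k)^{1/2},\qquad A_k=\frac1{r_k^2}\int_{r_k^2}^{2r_k^2}e^{\sigma\Delta_k}\,d\sigma .
\]
Then $r_k=\theta r_j$. The operator $A_k$ is positive and fixes constants. By \eqref{poly}, Lemma \ref{heat} applies to $\omega_k$ with $r=r_k$. Let $\lambda$ be the largest eigenvalue of $\omega_j$ with respect to $\omega_k$.

\begin{lem}\label{mean}
The following hold for $k$ large.
\begin{enumerate}
\item[i)] $A_k(\tr_k\omega_j)\le n+3\theta^2$ and $A_k(\log^+\lambda)\le3\theta$.
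\item[ii)] $\Lip_k(A_kv)\le C\Lip_j(v)$ for every Lipschitz function $v$.
\item[iii)] For each $x\in M$ there is $x'\in B_k(x,r_k)$ such that
\[
A_k\big(d_j(x',\cdot)\big)(y)\le C\big(r_k+d_k(x,y)\big)\quad\text{for all }y\in M .
\]
\item[iv)] $|F_k(x)-F_k(y)|\le\theta$ whenever $d_k(x,y)\le r_k$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $r=r_k$ and $P_\sigma=e^{\sigma\Delta_k}$.

i) We have $A_k\Delta_k\chi=r^{-2}(P_{2r^2}\chi-P_{r^2}\chi)\le2\gamma/\theta$. The first bound now follows from \eqref{barrier}. The second follows from the first, \eqref{amgm} and the Cauchy--Schwarz inequality.

ii) Almost everywhere $|\nabla v|_{\omega_k}^2\le\Lip_j(v)^2\tr_k\omega_j$. Apply Lemma \ref{heat} i) and part i).

iii) Let $B=B_k(x,r)$ and $v=(\tr_k\omega_j)^{1/2}$, so that $d_j\le I_v$. By Lemma \ref{heat} ii) and part i), $\fint_{2B}v\le CA_kv(x)\le C$. The segment inequality therefore gives $x'\in B$ such that $w=d_j(x',\cdot)$ has $\fint_Bw\le Cr$. By Lemma \ref{heat} i) and ii), for $r^2\le\sigma\le2r^2$,
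\[
\Big|P_\sigma w(x)-\fint_Bw\Big|\le CP_\sigma\big(|w-P_\sigma w(x)|\big)(x)\le Cr\big(P_\sigma(\tr_k\omega_j)(x)\big)^{1/2}.
\]
Averaging in $\sigma$ gives $A_kw(x)\le Cr$. Part ii) extends this to the stated bound at $y$.

iv) By \eqref{G}, for $\sigma\le2s_k$ we have $P_\sigma G_k\ge G_k-10\delta$ and $P_\sigma G_{k+1}\le G_{k+1}+20\delta$. Hence $\|A_kF_k-F_k\|\le36\delta\le2\gamma$. The same holds for the index $j$, so $\|F_k-A_jF_j\|\le3\gamma$.

Put $L_k=r_k\Lip_k(A_kF_k)$. Part ii) and Lemma \ref{heat} i) give
\[
L_k\le C\theta L_j+C\gamma,\qquad L_k\le C\|F_k\| .
\]
We may assume $C\theta\le\frac12$. Iterating, we find $L_k\le C\gamma$ for $k$ large. Thus $|F_k(x)-F_k(y)|\le C\gamma\le\theta$ when $d_k(x,y)\le r_k$.
\end{proof}

\subsection{Improvement of flatness}
We work in one chart $U$ and identify points with their coordinates. By \eqref{poly}, for $k$ large and $|x|\le\frac32$,
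\begin{equation}\label{inchart}
B_k\big(x,r_k\log(1/s_k)\big)\subset\{|z-x|\le s_k^{1/3}\}.
\end{equation}
The function $\log\det h_k+F_k$ is smooth and independent of $k$. Lemma \ref{mean} iv), \eqref{barrier} and \eqref{inchart} therefore give
\begin{equation}\label{det}
|\log\det h_k(y)-\log\det h_j(y')|\le5\theta\qquad\text{for }y,y'\in B_k(x,r_k).
\end{equation}

Call a constant positive Hermitian form $H$ a \emph{majorant at $(k,x)$} if
\[
h_k(y)\le e^{d_k(x,y)/r_k}H\qquad\text{for all }y\in U .
\]
Its \emph{excess} is $\log\det H-\log\det h_k(x)\ge0$. Since $H\ge h_k(x)$, the least excess is attained. Let $D_k$ be the supremum of the least excess over $|x|\le1+s_k^{1/4}$. The choice $H=s_k^{-1/9}I$ shows that $D_k\le\frac{2n}9\log(1/s_k)$.

\begin{lem}\label{gain}
There is a dimensional constant $c_0\in(0,1)$ such that for $k$ large
\begin{equation}\label{rec}
D_k\le D_j-c_0(1-e^{-D_j})+C\theta .
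\end{equation}
Moreover, let $|x|\le1+s_k^{1/4}$, let $x'$ be as in Lemma \ref{mean} iii), and let $H$ be a majorant of least excess at $(j,x')$. Then $|x'|\le1+s_j^{1/4}$, and
\begin{equation}\label{upper}
h_k\le e^{C\theta}H\quad\text{on }B_k(x,r_k).
\end{equation}
\end{lem}

\begin{proof}
Write $s=s_k$, $r=r_k$ and $B=B_k(x,r)$. The bound on $|x'|$ follows from \eqref{inchart}. Let $D\le D_j$ be the excess of $H$. Since $h_j(x')\le H\le e^Dh_j(x')$, we have $s^nI\le H\le s^{-n}I$.

Define on $M$ the nonnegative function
\[
v=\log^+\lambda+d_j(x',\cdot)/r_j .
\]
Since $h_k\le\lambda h_j$, the form $\tilde h=e^{-v}h_k$ satisfies $\tilde h\le H$ on $U$. Lemma \ref{mean} i) and iii) give
\begin{equation}\label{Av}
A_kv(y)\le C\theta\big(1+d_k(x,y)/r\big).
\end{equation}
Put $Q=\fint_B(H-\tilde h)$, so that $0\le Q\le H$. On $B$ the eigenvalues $\xi_i$ of $\tilde h$ with respect to $H$ lie in $[0,1]$, and $\prod\xi_i\le e^{-D+5\theta}$ by \eqref{det}. As $\sum(1-\xi_i)\ge1-\prod\xi_i$, we obtain
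\begin{equation}\label{trQ}
\tr(H^{-1}Q)\ge1-e^{-D}-C\theta .
\end{equation}

Fix a constant covector $\ell$ with $H(\ell)=1$, and a point $y$ with $d_k(x,y)\le r\log(1/s)$. Let $p=\log h_k(\ell)$ and $\Lambda=(n+1)\log(1/s)$, so that $|p|\le\Lambda$ on $U$. The function
\[
\tilde p=\max\big(p-3\Lambda|z-y|^2,\,-\Lambda\big)
\]
equals $-\Lambda$ where $|z-y|\ge1$, and we extend it to $M$ by this constant. By \eqref{boch} and \eqref{poly}, in the sense of distributions
\[
\Delta_k\tilde p\ge-2/s-3n\Lambda s^{-1/9}\ge-3/s .
\]
Hence $p(y)=\tilde p(y)\le A_k\tilde p(y)+6\theta$.

On $U$ we have $\tilde p\le p=v+\log\tilde h(\ell)\le v-(1-\tilde h(\ell))$. Outside $U$ we have $\tilde p<0\le v$. Consequently
\[
\tilde p\le v-\mathbf 1_B\cdot\big(1-\tilde h(\ell)\big)\quad\text{on }M .
\]
We apply $A_k$ and use \eqref{Av} and Lemma \ref{heat} ii). This gives dimensional constants $C_1$ and $c_1\le\frac12$ with
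\begin{equation}\label{key}
p(y)\le C_1\theta\big(1+d_k(x,y)/r\big)-c_1Q(\ell)\mathbf 1_B(y).
\end{equation}
In particular \eqref{upper} holds.

We claim that $H'=e^{2C_1\theta}(H-\frac{c_1}2Q)$ is a majorant at $(k,x)$. Since $1-\xi/2\ge e^{-\xi}$ on $[0,1]$,
\[
\log H'(\ell)\ge2C_1\theta-c_1Q(\ell)\ge-\tfrac12 .
\]
Write $d=d_k(x,y)/r$ for $y\in U$. There are three cases.
\begin{itemize}
\item If $d<1$, then \eqref{key} gives $p(y)\le\log H'(\ell)$.
\item If $1\le d\le\log(1/s)$, then \eqref{key} gives $p(y)\le2C_1\theta d\le d-\frac12\le d+\log H'(\ell)$.
\item If $d>\log(1/s)$, then \eqref{poly} and the first case give $h_k(y)\le s^{-2/9}h_k(x)\le e^dH'$.
\end{itemize}
This proves the claim.

We have $\log\det H'\le\log\det H+C\theta-\frac{c_1}2\tr(H^{-1}Q)$. By \eqref{det} and \eqref{trQ}, the excess of $H'$ is at most $D-\frac{c_1}2(1-e^{-D})+C\theta$. This expression increases with $D$, so \eqref{rec} holds with $c_0=c_1/2$.
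\end{proof}

\begin{proof}[Proof of Theorem \ref{flat}]
Let $C$ be the constant in \eqref{rec}, and put $D^*=4C\theta/c_0\le1$. If $D_j\ge D^*$, then $D_k\le D_j-C\theta$. If $D_j\le D^*$, then $D_k\le D^*$. Hence $D_k\le D^*$ for all large $k$.

For such $j$ and $k$, take $x,x',H$ as in Lemma \ref{gain}. By \eqref{upper}, \eqref{det} and \eqref{pinch}, $h_k\sim_{C\theta}H$ on $B_k(x,r_k)$. In particular
\begin{equation}\label{const}
h_k\sim_{C\theta}h_k(x)\quad\text{on }B_k(x,r_k),\qquad|x|\le1+s_k^{1/4}.
\end{equation}
By measuring the lengths of straight segments, we see that $B_k(x,r_k)$ contains the ellipsoid about $x$ of radius $r_k/2$ for the constant metric $\omega_k(x)$.

Next we compare $\omega_j$ and $\omega_k$ pointwise. We have $H\sim_{C\theta}h_j(x')$. So \eqref{const} at $(j,x')$ shows that $h_j\sim_{C\theta}H$ on the ellipsoid $\{|z-x'|_H<r_j/4\}$, where $|\cdot|_H$ is the norm dual to $H$. A minimal $\omega_k$-geodesic from $x$ to $x'$ stays in $B_k(x,r_k)$, so $|x-x'|_H\le2r_k=2\theta r_j$. Thus $x$ lies in that ellipsoid, and $h_j(x)\sim_{C\theta}h_k(x)$. Since the charts cover $M$,
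\begin{equation}\label{cons}
\omega_j\sim_{C\theta}\omega_k\quad\text{on }M .
\end{equation}

For each large multiple $k$ of $m$, and $\theta^2r_k<\rho\le\theta r_k$, define
\[
\psi_\rho=\frac{s_j\phi_k-s_k\phi_j}{s_j-s_k}.
\]
These intervals cover some $(0,\rho_0]$. By \eqref{cons}, $\psi_\rho\in\cH$ and $\hat\omega_\rho\sim_{C\theta}\omega_k$. By \eqref{step} and \eqref{barrier},
\[
\|\psi_\rho-u\|\le4\gamma s_k\le4\gamma\theta^{-5}\rho^2\le4\theta\rho^2 .
\]
So (F1) holds with $\eta=C\theta$. Property (F2) follows from \eqref{cons}. Property (F3) follows from \eqref{const} by an affine change of coordinates, because $r_k/2\ge\rho/(2\theta)$. Given $\eta$, we choose first $m$ and then $\delta$, both in terms of $n$ and $\eta$.
\end{proof}

\section{Short time existence of the Calabi flow}\label{s4}

\begin{thm}\label{exist}
For every $\epsilon>0$ there is $\eta=\eta(n,\epsilon)>0$ with the following property. If $u$ is $\eta$-flat below scale $\rho_0$ and $\rho_0^2|\underline R|\le\eta$, then \eqref{CF} has a smooth solution on $M\times(0,\rho_0^4]$ satisfying \eqref{est}.
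\end{thm}

The theorem rests on the following a priori estimate.

\begin{lem}\label{improve}
There is a dimensional constant $\epsilon_0\in(0,1)$ such that for every $\epsilon>0$ there is $\eta=\eta(n,\epsilon)>0$ with the following property. Let $u$ be $\eta$-flat below scale $\rho_0$, with $\rho_0^2|\underline R|\le\eta$. Let $\varphi$ be a smooth solution of \eqref{CF} on $(0,t_1]$, $t_1\le\rho_0^4$, such that on this interval
\begin{equation}\label{boot}
\|\varphi(t)-u\|\le\epsilon_0t^{1/2},\qquad\omega_{\varphi(t)}\sim_{\log2}\hat\omega_{t^{1/4}},\qquad|\Rm|\le t^{-1/2}.
\end{equation}
Then \eqref{est} holds on $(0,t_1]$, and $\omega_{\varphi(t)}\sim_\epsilon\hat\omega_{t^{1/4}}$ there.
\end{lem}

We first deduce the theorem from the lemma.

\begin{proof}[Proof of Theorem \ref{exist}]
We may assume $\epsilon\le\epsilon_0/10$. Take $\eta\le1/10$ so small that Lemma \ref{improve} applies with $2\eta$.

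For $0<\sigma<\rho_0$, the smooth potential $\psi_\sigma$ is $2\eta$-flat below scale $\rho_0$, by means of the family $\psi_{\max(\rho,\sigma)}$. Let $\varphi^\sigma$ be the maximal smooth solution starting from $\psi_\sigma$. It satisfies \eqref{boot} for small $t$, relative to $\psi_\sigma$ and this family. Let $t_*$ be the supremum of the times $t_1\le\rho_0^4$ such that $\varphi^\sigma$ exists and satisfies \eqref{boot} on $(0,t_1]$.

The curvature is bounded on $[0,t_*)$, so the solution extends past $t_*$ by \cite{CH}. Lemma \ref{improve} improves all three bounds on $(0,t_*)$. By continuity and (F2), the bounds \eqref{boot} then hold at $t_*$, and slightly beyond it if $t_*<\rho_0^4$. Hence $t_*=\rho_0^4$, and the improved bounds hold on $(0,\rho_0^4]$.

Fix $t_0>0$. On $[t_0,\rho_0^4]$ the metrics $\omega_{\varphi^\sigma(t)}$ are equivalent to $\hat\omega_{\rho_0}$ uniformly in $\sigma$, by (F2). Their potentials and curvatures are also uniformly bounded. By Lemma \ref{interior}, a subsequence converges smoothly on compact subsets of $M\times(0,\rho_0^4]$ as $\sigma\to0$. Since $\psi_\sigma\to u$ uniformly, the limit satisfies \eqref{est}.
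\end{proof}

\begin{proof}[Proof of Lemma \ref{improve}]
Suppose the lemma fails for some $\epsilon$, with $\epsilon_0$ to be fixed below. Then there are examples with $\eta_i\to0$, possibly on different manifolds, in which one of the three conclusions fails at a point $(x_i,t_i)$. Multiply metrics and potentials by $t_i^{-1/2}$, and time by $t_i^{-1}$. We may then assume that $t_i=1$ and $|\underline R_i|\le\eta_i$.

Pull everything back to $\{|w|<1/\eta_i\}$ by the embedding in (F3) at $x_i$, with $\rho=1$. By (F2), $\hat\omega_{i,\rho}\to\omega_E$ uniformly for $\rho$ in any compact subset of $(0,1]$.

A smooth closed real $(1,1)$-form $\beta$ on $\{|w|<2L\}$ can be written as $\ddb\zeta$ on $\{|w|<L\}$, with $\|\zeta\|\le CL^2\|\beta\|$. Indeed, the Poincar\'e homotopy formula gives a real $\alpha$ with $d\alpha=\beta$ and $\|\alpha\|\le CL\|\beta\|$. One then solves $\bar\partial f=\alpha^{0,1}$ with H\"ormander's $L^2$ bound, applies the interior estimate for $\bar\partial$, and takes $\zeta=2\operatorname{Im}f$. With $L=\eta_i^{-1/4}$ we obtain
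\[
\hat\omega_{i,1}=\omega_E+\ddb\zeta_i,\qquad\|\zeta_i\|\le C\eta_i^{1/2}.
\]

Set $V_i=\varphi_i-\psi_{i,1}+\zeta_i$. The evolving metric is $\omega_E+\ddb V_i$, and $|V_i|\le\epsilon_0t^{1/2}+o(1)$. On compact subsets of $\bC^n\times(0,1]$, this metric lies between $\frac13\omega_E$ and $3\omega_E$ for large $i$. Apply Lemma \ref{interior} on cylinders of radius comparable to $t^{1/4}$ with top at time $t$. A subsequence then converges in $C^\infty_{loc}(\bC^n\times(0,1])$ to a function $V$ with $\partial_tV=R$ and
\[
|V|\le\epsilon_0t^{1/2},\qquad|D^kV|\le C_kt^{1/2-k/4}.
\]
Here $C_k$ depends only on $n$ and $k$.

We claim that $V=0$. Let $\mu=\sup t^{-1/2}|V|\le\epsilon_0$. Interpolation between $V$ and $D^{16}V$ gives $|D^kV|\le C\mu^{3/4}t^{1/2-k/4}$ for $k\le4$. By \eqref{local}, the function $E=\partial_tV+\Delta_{\omega_E}^2V$ satisfies
\[
|E|\le C\big(|D^2V||D^4V|+|D^3V|^2\big)\le C\mu^{3/2}t^{-1/2}.
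\]
The Euclidean biharmonic heat kernel is a rescaled Schwartz function, so its $L^1$ norm is a dimensional constant. Duhamel's formula on $[t_0,t]$ therefore gives
\[
\|V(t)\|\le C\|V(t_0)\|+C\mu^{3/2}t^{1/2}.
\]
Letting $t_0\to0$, we find $\mu\le C\mu^{3/2}$. We now fix $\epsilon_0$ so that $C\epsilon_0^{1/2}<1$. Then $\mu=0$.

Thus $V_i(\cdot,1)\to0$ smoothly near the origin. So at $(x_i,1)$ the curvature tends to zero, and the evolving metric approaches $\hat\omega_{i,1}$. Also $\varphi_i-u_i=V_i-\zeta_i+(\psi_{i,1}-u_i)$ tends to zero there. This contradicts the choice of $x_i$.
\end{proof}

\section{Uniqueness, the converse and applications}\label{s5}

\begin{proof}[Proof of Theorem \ref{main} i)]
Theorems \ref{flat} and \ref{exist} give the solution and the dependence of $T$, after we decrease $\rho_0$ so that $\rho_0^2|\underline R|\le\eta$.

For uniqueness we argue as in \cite{HZ}. The Mabuchi distance $d$ is a metric on $\cH$, and it is nonincreasing along any two smooth solutions \cite{CaCh}; see also \cite{St,BDL}. The linear path shows that $d(\phi,\phi')\le(\int_M\omega^n)^{1/2}\|\phi-\phi'\|$. If two solutions $\varphi,\varphi'$ tend uniformly to $u$, then
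\[
d(\varphi(t),\varphi'(t))\le\lim_{\tau\to0}d(\varphi(\tau),\varphi'(\tau))=0 .\qedhere
\]
\end{proof}

The converse is a consequence of the following static statement.

\begin{prop}\label{converse}
Let $u\in\overline\cH$, and let $\epsilon>0$ be smaller than a dimensional constant. Suppose that for each $0<s\le s_1$ there is $\xi_s\in\cH$ with
\[
\|\xi_s-u\|\le\epsilon s,\qquad|\Ric(\omega_{\xi_s})|\le\epsilon/s .
\]
Then for every $\Omega$ there is $s_0>0$ such that
\begin{equation}\label{Fclose}
\big\|F_\sigma[u]-\log(\omega_{\xi_s}^n/\Omega)\big\|\le C\epsilon\qquad\text{for }s\le s_0,\ \sigma\in\{s,s/2\}.
\end{equation}
In particular $Z_\Omega(u;s_0)\le C\epsilon$. The number $s_0$ depends only on $\omega,\Omega,s_1,\epsilon$ and an upper bound for $\osc u$.
\end{prop}

\begin{proof}
Take $K,N$ as in Section \ref{s3}, and assume $\sup u=0$ and $Ns_1\le1$. For $2s\le s_1$, consider a maximum point of
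\[
\log(\omega_{\xi_s}^n/\omega_{\xi_{2s}}^n)+(\xi_s-\xi_{2s})/s .
\]
The complex Hessian is nonpositive there, so the Ricci bounds give $(1-\epsilon)\omega_{\xi_s}\le(1+\epsilon)\omega_{\xi_{2s}}$ at that point. Since $\|\xi_s-\xi_{2s}\|\le3\epsilon s$, it follows that $\omega_{\xi_{2s}}^n\ge e^{-C\epsilon}\omega_{\xi_s}^n$ on $M$.

Lemma \ref{schwarz} thus applies to $\xi_s$ and $\xi_{2s}$, with $\chi=\xi_{2s}-\xi_s$ and $\gamma=C\epsilon$. Iterating it up to a scale in $(s_1/2,s_1]$, we get
\[
\tr_{\omega_{\xi_s}}\omega\le C_*s^{-C\epsilon^{1/4}}\le s^{-1/2}
\]
for small $s$. Here $C_*$ depends on the quantities listed in the statement.

Let $\Phi=\log(\omega_{\xi_s}^n/\Omega)$, so that $\ddb\Phi=\Ric(\Omega)-\Ric(\omega_{\xi_s})$. Once $Ks^{1/2}\le\epsilon$, this form lies between $\pm2\epsilon\,\omega_{\xi_s}/s$. Hence $\xi'=\xi_s+\sigma\Phi$ belongs to $\cH$, and $\Phi'=\log(\omega_{\xi'}^n/\Omega)$ satisfies $\|\Phi'-\Phi\|\le C\epsilon$.

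Put $u'=\xi'-\sigma\Phi'$. Then $u'_\sigma=\xi'$ and $F_\sigma[u']=\Phi'$. Moreover $\|u'-u\|\le C\epsilon s$. So $\|F_\sigma[u]-\Phi'\|\le2\|u-u'\|/\sigma\le C\epsilon$, which proves \eqref{Fclose}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} ii)]
The Ricci bound gives $|R_\varphi-\underline R|\le2n\epsilon t^{-1/2}$. Hence $\|\varphi(t)-u\|\le4n\epsilon t^{1/2}$ for small $t$. Apply Proposition \ref{converse} to $\xi_s=\varphi(s^2)$, with $4n\epsilon$ in place of $\epsilon$. The last sentence of the theorem follows from i), ii) and uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{volume}]
We use Ko\l odziej's results \cite{Ko1,Ko2}. For uniformly bounded densities, the bounded solutions of the Monge--Amp\`ere equation are continuous and have uniformly bounded oscillation. When normalized, they converge uniformly if the densities converge in $L^1$.

Suppose that $f'$ is smooth and $\|F-f'\|_{L^\infty}\le a$. Put $\Omega=e^{f'}\omega^n$. We claim that
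\begin{equation}\label{Fsmall}
\|F_s[u]\|\le a\qquad\text{for all }s>0 .
\end{equation}
If $u\in\cH$, this is the maximum principle for $u_s-u$. In general, approximate $F$ in $L^1$ by smooth functions $F^i$ with $\|F^i-f'\|\le a$. Yau's theorem gives $u^i\in\cH$ with density $e^{F^i+b_i}$ and $\sup u^i=\sup u$, where the constants $b_i$ tend to $0$. Then $u^i\to u$ uniformly, and \eqref{Fsmall} follows.

Let $\delta_n=\delta(n,1)/4$, with $\delta$ as in Theorem \ref{main} i). Choose a smooth $f'$ with $\|f-f'\|\le\delta_n$. By \eqref{Fsmall}, $Z_\Omega(u;1)\le4\delta_n$. Theorem \ref{main} i) gives the flow, with $T$ depending only on $\omega$ and $f$.

If $F$ is continuous, then $a$ can be taken arbitrarily small. So $t^{1/2}\|\Rm\|\to0$, by Theorem \ref{main} i) and uniqueness. Now \eqref{Fclose} for $\xi_s=\varphi(s^2)$, together with \eqref{Fsmall}, gives
\[
\limsup_{t\to0^+}\big\|\log(\omega_{\varphi(t)}^n/\omega^n)-F\big\|\le2a .
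\]
Since $a$ is arbitrary, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sing}]
Suppose that the first assertion fails along a sequence $t_i\to T$. By Theorem \ref{volume}, the flows starting from $\varphi(t_i)$ exist for a time independent of $i$. By uniqueness they extend $\varphi$ past $T$, a contradiction.

Suppose next that $|\Ric|\le\epsilon(T-t)^{-1/2}$ on $[T-2s_1^2,T)$. Then $|\partial_t\varphi|\le2n\epsilon(T-t)^{-1/2}$ there, so $\varphi$ is bounded. For $t\ge T-s_1^2$ and $s\le s_1$, put $\xi_s=\varphi(t-s^2)$. We have
\[
\|\xi_s-\varphi(t)\|\le4n\epsilon s,\qquad|\Ric(\omega_{\xi_s})|\le\epsilon/s .
\]
If $\epsilon$ is below a dimensional constant, Proposition \ref{converse} gives $Z_\Omega(\varphi(t);s_0)\le\delta(n,1)$ with $s_0$ independent of $t$. Theorem \ref{main} i) again extends the flow past $T$.
\end{proof}

We close with initial data not covered by \cite{HZ}.

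\begin{ex}\label{example}
Suppose that $\omega=\omega_E$ in a coordinate ball; this can be arranged in any K\"ahler class. Let $\tau=\log\log\log|z|^{-2}$. Let $a_1,\dots,a_n$ be smooth functions of $\tau$ which vanish for $\tau\le\tau_0$, and whose derivatives of orders $1$ to $4$ are bounded by $1$. Set
\[
u=\sum_i(e^{a_i}-1)|z_i|^2 ,
\]
extended by zero. Differentiation gives
\[
\omega_u=\sqrt{-1}\sum_ie^{a_i}\,dz_i\wedge d\bar z_i+O\big(1/\log|z|^{-2}\big).
\]
Since $e^{|a_i|}\le\log\log|z|^{-2}$, we have $u\in\overline\cH$ when $\tau_0$ is large.

If $\sum a_i=0$, the density is positive and continuous, so Theorem \ref{volume} applies. When $n\ge2$ and $a_1=-a_2$ is bounded and keeps oscillating with large amplitude, this gives $C^{1,1}$ potentials whose metrics are far from every smooth metric. When $a_1=-a_2\to\infty$, the metric is unbounded.

For general $a_i$ the density may vanish or blow up at the origin. In the definition of $\tau$, replace $|z|^2$ by $s\zeta(|z|^2/s)$, where $\zeta\ge1$ is smooth and $\zeta(x)=x$ for $x\ge2$. The resulting $\xi_s\in\cH$ satisfy $\|\xi_s-u\|=o(s)$ and $|\Ric|=o(1/s)$. By Proposition \ref{converse}, $Z_\Omega(u)=0$, so the Calabi flow starts from these potentials as well.
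\end{ex}

\begin{thebibliography}{99}
\bibitem{Au} T. Aubin, \emph{\'Equations du type Monge--Amp\`ere sur les vari\'et\'es k\"ahl\'eriennes compactes}, Bull. Sci. Math. 102 (1978).
\bibitem{BGL} D. Bakry, I. Gentil, M. Ledoux, \emph{Analysis and geometry of Markov diffusion operators}, Springer, 2014.
\bibitem{BDL} R. Berman, T. Darvas, C. H. Lu, \emph{Convexity of the extended K-energy and the large time behavior of the weak Calabi flow}, Geom. Topol. 21 (2017).
\bibitem{BK} Z. B\l ocki, S. Ko\l odziej, \emph{On regularization of plurisubharmonic functions on manifolds}, Proc. Amer. Math. Soc. 135 (2007).
\bibitem{Caf} L. Caffarelli, \emph{Interior $W^{2,p}$ estimates for solutions of the Monge--Amp\`ere equation}, Ann. of Math. 131 (1990).
\bibitem{Ca} E. Calabi, \emph{Extremal K\"ahler metrics}, Ann. of Math. Stud. 102, 1982.
\bibitem{CaCh} E. Calabi, X. X. Chen, \emph{The space of K\"ahler metrics II}, J. Differential Geom. 61 (2002).
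\bibitem{ChCo} J. Cheeger, T. Colding, \emph{Lower bounds on Ricci curvature and the almost rigidity of warped products}, Ann. of Math. 144 (1996).
\bibitem{Ch} X. X. Chen, \emph{On the existence of constant scalar curvature K\"ahler metric: a new perspective}, Ann. Math. Qu\'e. 42 (2018).
\bibitem{CC} X. X. Chen, J. Cheng, \emph{On the constant scalar curvature K\"ahler metrics I, II}, J. Amer. Math. Soc. 34 (2021).
\bibitem{CH} X. X. Chen, W. He, \emph{On the Calabi flow}, Amer. J. Math. 130 (2008).
\bibitem{CT} J. Cheng, J. Tian, \emph{An improvement of regularity result for pseudo Calabi flow}, arXiv:2603.19405.
\bibitem{CX} J. Cheng, Y. Xu, \emph{Interior $W^{2,p}$ estimate for small perturbations to the complex Monge--Amp\`ere equation}, Calc. Var. Partial Differential Equations 62 (2023).
\bibitem{GSS} B. Guo, J. Song, J. Sturm, \emph{Geometric stability for complex Monge--Amp\`ere equations}, arXiv:2609.28978.
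\bibitem{He} W. He, \emph{Local solution and extension to the Calabi flow}, arXiv:0904.0978.
\bibitem{HZ} W. He, Y. Zeng, \emph{The Calabi flow with rough initial data}, arXiv:1701.06943.
\bibitem{KL} H. Koch, T. Lamm, \emph{Geometric flows with rough initial data}, Asian J. Math. 16 (2012).
\bibitem{Ko1} S. Ko\l odziej, \emph{The complex Monge--Amp\`ere equation}, Acta Math. 180 (1998).
\bibitem{Ko2} S. Ko\l odziej, \emph{The Monge--Amp\`ere equation on compact K\"ahler manifolds}, Indiana Univ. Math. J. 52 (2003).
\bibitem{LT} G. La Nave, G. Tian, \emph{A continuity method to construct canonical metrics}, Math. Ann. 365 (2016).
\bibitem{LWZ} H. Li, B. Wang, K. Zheng, \emph{Global $C^{2,\alpha}$ estimate for complex Monge--Amp\`ere equations on compact K\"ahler manifolds}, arXiv:2610.14870.
\bibitem{LZZ} H. Li, L. Zhang, K. Zheng, \emph{Calabi flow with bounded $L^p$ scalar curvature}, arXiv:2312.05816.
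\bibitem{LY} P. Li, S.-T. Yau, \emph{On the parabolic kernel of the Schr\"odinger operator}, Acta Math. 156 (1986).
\bibitem{Lu} Y.-C. Lu, \emph{Holomorphic mappings of complex manifolds}, J. Differential Geom. 2 (1968).
\bibitem{OA} OpenAI, \emph{A finite-time singularity of Calabi flow on projective space}, preprint, September 2026, github.com/openai/math.
\bibitem{SC} L. Saloff-Coste, \emph{Uniformly elliptic operators on Riemannian manifolds}, J. Differential Geom. 36 (1992).
\bibitem{So} V. A. Solonnikov, \emph{On boundary value problems for linear parabolic systems of differential equations of general form}, Trudy Mat. Inst. Steklov. 83 (1965).
\bibitem{St} J. Streets, \emph{The consistency and convergence of K-energy minimizing movements}, Trans. Amer. Math. Soc. 368 (2016).
\bibitem{W} Y. Wang, \emph{A remark on $C^{2,\alpha}$-regularity of the complex Monge--Amp\`ere equation}, arXiv:1111.0902.
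\bibitem{Ya} S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation I}, Comm. Pure Appl. Math. 31 (1978).
\end{thebibliography}

\end{document}
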